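\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Factorization of rarefied elliptic hypergeometric integrals]
{Factorization of rarefied elliptic hypergeometric integrals and the modular group $SL(3,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A factorization theorem is proved for elliptic hypergeometric sum/integrals in any number of variables and with arbitrary weights. Under a positivity condition on the parameters, it expresses every rarefied sum/integral as a finite sum of products of two ordinary elliptic hypergeometric integrals. For non-resonant parameters it shows that these integrals form a matrix-valued cocycle for $SL(3,\Z)$, as proposed by Gadde.
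\end{abstract}

\maketitle

\section{Introduction}

The elliptic beta integral \cite{Spi01} and its multivariate extensions \cite{Rains} are the basic identities of the theory of elliptic hypergeometric functions. Supersymmetric indices on lens spaces \cite{BNY} led to the rarefied functions, in which each integration is accompanied by a sum over $\Z_r=\Z/r\Z$. The rarefied beta integral was found by Kels \cite{Kels} and extended in \cite{Spi18,KY,KY2}. Spiridonov \cite{Spi19} derived from it a Bailey lemma and a solution of the Yang--Baxter equation. So far the rarefied functions have been treated as a separate family, whose identities need separate proofs.

At the level of integrands the relation between the two families is simple: the rarefied gamma function is a product of two ordinary ones. For $r=1$ this is one of the three-term relations by which Felder and Varchenko \cite{FV1} connected the elliptic gamma function with $SL(3,\Z)$; see \cite{FHRZ} for their general form and \cite{SV} for the link with anomalies. Such product relations give no direct information about integrals. Felder and Varchenko \cite{FV2} found their nonabelian version for a particular one-dimensional integral. Nieri and Pasquetti \cite{NP} expanded some lens indices bilinearly in infinite elliptic hypergeometric series. Gadde \cite{Gadde} argued on physical grounds that the indices of a general gauge theory fit into finite matrices forming a cocycle for $SL(3,\Z)$. His proposal was tested in \cite{Gadde,JLLL} for a free chiral multiplet and for supersymmetric electrodynamics. In \cite{JLLL} it was also deduced from a conjectural factorization property. A $q$-hypergeometric counterpart is studied in \cite{GW}.

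In this paper we prove the three-term relations for integrals with any number of variables and arbitrary weights. The main result is Theorem~\ref{main}, and it has three consequences.
\begin{itemize}
\item A rarefied sum/integral is a finite sum of products of ordinary elliptic hypergeometric integrals with the bases $(p^r,pq)$ and $(q^r,pq)$ (Corollary~\ref{reduction}). The positivity condition \eqref{positivity} needed here allows superpotentials.
\item An ordinary integral is a finite sum of products of integrals with modular transformed bases (the same corollary).
\item For non-resonant parameters all these integrals are entries of invertible matrices of one size, which satisfy the relation $Z_{ac}=Z_{ab}Z_{bb}^{-1}Z_{bc}$ of \cite[(3.7)--(3.11)]{Gadde} (Theorem~\ref{cocycle}).
\end{itemize}
Theorem~\ref{explicit} gives the coefficients explicitly in the univariate case. We do not address the further conjectures of \cite{Gadde} on a diagonal form of the cocycle and its phases.

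The proof takes place on a power of a real three-dimensional torus, and several of its ideas are borrowed. The labelling by primitive linear forms comes from \cite{FHRZ}. Partition functions are viewed as overlaps of states on a three-torus in \cite{CGV,Gadde}. The description of elliptic difference equations by monopoles on such a torus is due to Kontsevich and Soibelman and to Mochizuki, see \cite{Moc}. Our use of the class of the diagonal is analogous to the twisted period relations of \cite{CM}.

We write $p=e^{2\pi i\tau}$ and $q=e^{2\pi i\sigma}$, where $\im\tau,\im\sigma>0$, and assume that $1,\tau,\sigma$ are linearly independent over $\mathbb Q$. Put $(z;p)_\infty=\prod_{j\ge0}(1-zp^j)$ and
$$
\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad
\Gamma(z;p,q)=\prod_{j,k\ge0}\frac{1-z^{-1}p^{j+1}q^{k+1}}{1-zp^jq^k}.
$$
Then $\theta(pz;p)=\theta(1/z;p)=-\theta(z;p)/z$ and
$$
\Gamma(pz;p,q)=\theta(z;q)\Gamma(z;p,q),\qquad \Gamma(z;p,q)\Gamma(pq/z;p,q)=1.
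$$
The rarefied elliptic gamma function is
\begin{equation}\label{rare}
\gamma^{(r)}(z,m)=\Gamma(zp^m;p^r,pq)\,\Gamma(zq^{r-m};q^r,pq).
\end{equation}
It has simple poles at $z=p^{-j}q^{-k}$ with $j,k\ge0$ and $j-k\equiv m \pmod r$. It has simple zeros at $z=p^jq^k$ with $j,k\ge1$ and $j-k\equiv-m\pmod r$. A sign $\pm$ in an argument denotes the product over both signs.

\section{Elliptic hypergeometric cocycles}

We first describe the integrals in a way that singles out none of the three periods. Let $L\simeq\Z^3$, and let $\omega:L\to\C$ be an injective homomorphism whose image does not lie in a real line. Its linear extension to $L_\R=L\otimes\R$ has a one-dimensional kernel. Fix a vector $\xi$ spanning this kernel.

A primitive linear form $a:L\to\Z$ is \emph{positive} if $a(\xi)>0$. The letters $a,b,c$ always denote positive forms. We put $L_a=\ker a$, so that $E_a=\C/\omega(L_a)$ is an elliptic curve. The maps $\omega,a,b,c$ act on $L_\R^n$ componentwise.

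Fix nonzero weights $\alpha_1,\ldots,\alpha_N\in\Z^n$ spanning $\R^n$, and parameters $s_1,\ldots,s_N\in\C$. For $\eps\in L$ consider the hyperplane
$$
H_{j,\eps}=\{u\in\C^n:\ \alpha_j\cdot u+s_j=\omega(\eps)\}.
$$
For each $j$, a point lies on at most one of these hyperplanes. We write $\sum_{*}H$ for the formal sum of the $H_{j,\eps}$ over all pairs $(j,\eps)$ satisfying a condition $*$. The sum with the condition $a(\eps)\le k$, $b(\eps)\ge l$ is locally finite. Indeed, if $\omega(\eps)$ is bounded, then $\eps$ stays near the line $\R\xi$, and the two inequalities bound its position along this line.

An \emph{elliptic hypergeometric cocycle} consists of nonzero meromorphic functions $R_\delta$ on $\C^n$, $\delta\in L^n$, and a formal integer combination $\dd$ of hypersurfaces, such that
\begin{equation}\label{R}
R_{\delta+\delta'}(u)=R_\delta(u+\omega\delta')R_{\delta'}(u),\qquad
\Div R_\delta=\delta^*\dd-\dd,
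\end{equation}
and $\dd-\sum_{a(\eps)\le0}H$ is locally finite. Here $\delta^*$ is the pullback under $u\mapsto u+\omega\delta$. By the previous paragraph the last condition does not depend on $a$.

For $\bk,\bl\in\Z^N$ we define two spaces of meromorphic functions on $\C^n$:
\begin{align*}
A_a(\bk)&=\Big\{f:\ f(u+\omega\delta)=R_\delta(u)f(u)\ \ (\delta\in L_a^n),\quad
\Div f\ge\dd-\sum_{a(\eps)\le k_j}H\Big\},\\
B_b(\bl)&=\Big\{g:\ g(u+\omega\delta)=\frac{g(u)}{R_\delta(u)}\ \ (\delta\in L_b^n),\quad
\Div g\ge-\dd+\sum_{b(\eps)<l_j}H\Big\}.
\end{align*}
They are spaces of holomorphic sections of line bundles on $E_a^n$ and $E_b^n$, that is, spaces of theta functions. Let $A_a$ and $B_b$ be their unions over all $\bk$ and $\bl$. The group $L^n$ acts on these unions by
$$
f^\delta(u)=f(u+\omega\delta)/R_\delta(u),\qquad g^\delta(u)=R_\delta(u)g(u+\omega\delta).
$$

Call a set of pairs $(j,\eps)$ \emph{pointed} if, for every $u$, the weights of the pairs in this set with $u\in H_{j,\eps}$ lie in an open half-space. This is the condition that contours are not pinched. We regard $\bk$ and $\bl$ as parts of the data of $f$ and $g$. We call $f$ \emph{tame} if the set $\{a(\eps)\le k_j\}$ is pointed, and $g$ \emph{tame} if the set $\{b(\eps)\ge l_j\}$ is pointed. All contours will be obtained from the following lemma.

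\begin{lemma}\label{contour}
Let $G_0$ be a smooth map from a manifold to $\R^n$, and let $P_1,\ldots,P_N$ be subsets of this manifold. Assume that $\alpha_j\cdot G_0$ is bounded above on $P_j$, and that $P_j\cap\{\alpha_j\cdot G_0\ge -T\}$ is closed for every $T$. Assume also that for every point $x$ the weights $\alpha_j$ with $x\in P_j$ lie in an open half-space. Then there is a smooth map $G$ such that $G-G_0$ is bounded and $\alpha_j\cdot G\le-1$ on $P_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $C_0\ge0$ bound $\alpha_j\cdot G_0$ from above on $P_j$ for all $j$. For each set $J$ of indices whose weights lie in an open half-space, fix $y_J\in\R^n$ with $\alpha_j\cdot y_J\ge C_0+1$ for $j\in J$. Let $C$ bound all the numbers $|\alpha_i\cdot y_J|$. The sets $P'_j=P_j\cap\{\alpha_j\cdot G_0\ge-C-1\}$ are closed. Hence a neighbourhood of $x$ meets only the $P'_j$ with $j\in J(x)=\{j:x\in P'_j\}$. Gluing the constants $y_{J(x)}$ by a partition of unity gives a map $Y$ with $\alpha_j\cdot Y\ge C_0+1$ on $P_j'$ and $|\alpha_j\cdot Y|\le C$ everywhere. Take $G=G_0-Y$.
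\end{proof}

Let $f\in A_a(\bk)$ and $g\in B_b(\bl)$, at least one of them tame. The product $f^\delta g$ is a meromorphic function on
$$
S_{ab}=\C^n/\omega(L_a\cap L_b)^n .
$$
This manifold is $(\C^\times)^n$ for $a\ne b$ and $E_b^n$ for $a=b$. We orient it by $d\operatorname{Re}u_1\cdots d\operatorname{Re}u_n\,d\im u_1\cdots d\im u_n$. The poles of $f^\delta g$ lie on the hyperplanes with
\begin{equation}\label{marked}
a(\eps+\alpha_j\cdot\delta)\le k_j,\qquad b(\eps)\ge l_j,
\end{equation}
which we call \emph{marked}.

Define a proper map $G_0:S_{ab}\to\R^n$ by $G_0(\omega x)=a(x)$ for $x\in L_\R^n$ with $b(x)=0$. Call a smooth map $G:S_{ab}\to\R^n$ \emph{admissible} if $G-G_0$ is bounded and, for some $\varkappa>0$, one has $\alpha_j\cdot G\le-\varkappa$ on every marked $H_{j,\eps}$. On $H_{j,\eps}$ we have
$$
\alpha_j\cdot G_0=a(\eps)-b(\eps)\,a(\xi)/b(\xi)+\mathrm{const}_j,
$$
so admissible maps exist by Lemma~\ref{contour}.

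Choose an admissible map $G_\delta$ for each term below. Let $\chi$ be a smooth $n$-form on $\R^n$ of integral $1$, with compact support in the corresponding convex set $\{y:|\alpha_j\cdot y|<\varkappa\text{ for all }j\}$. We define
\begin{equation}\label{Z}
Z_{ab}(f,g)=\sum_{\delta\in L^n/(L_a+L_b)^n}\ \int_{S_{ab}}f^\delta g\,du\wedge G_\delta^*\chi,
\qquad du=du_1\wedge\cdots\wedge du_n .
\end{equation}
Each integrand is smooth and compactly supported. By Stokes' theorem the integral does not depend on $\chi$. Admissible maps form a convex set, so it does not depend on $G_\delta$ either. It equals the integral of $f^\delta g\,du$ over the compact contour $G_\delta^{-1}(y)$, for any small regular value $y$.

For $a\neq b$ the sum \eqref{Z} has $r^n$ terms, where $r=|L/(L_a+L_b)|$. This case corresponds to a lens space of order $r$. For $a=b$ only finitely many terms are nonzero, as we shall see in the proof of \eqref{slice}.

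Enlarging the marked set does not change the integral as long as this set remains pointed. Hence for tame $f$ the map $Z_{ab}(f,\cdot)$ is a linear functional on all of $B_b$, and similarly for tame $g$. The translate of $f^\delta g$ by $\omega\delta'$ is $f^{\delta+\delta'}g^{\delta'}$. Therefore \eqref{Z} does not depend on the representatives $\delta$, it can equally be written with the products $fg^\delta$, and
\begin{equation}\label{invariance}
Z_{ab}(f^\delta,g)=Z_{ab}(f,g^\delta)=Z_{ab}(f,g).
\end{equation}

\section{Ordinary and rarefied integrals}

Let us identify \eqref{Z} with the familiar functions. Suppose first that $L_a+L_b=L$. Choose a basis $\gamma_0,\gamma_1,\gamma_2$ of $L$ with
$$
\gamma_0\in L_a\cap L_b,\qquad \gamma_1\in L_a,\quad b(\gamma_1)=-1,\qquad
\gamma_2\in L_b,\quad a(\gamma_2)=1.
$$
Put $\tau'=\omega\gamma_1/\omega\gamma_0$ and $\sigma'=\omega\gamma_2/\omega\gamma_0$. The equation $\omega(\xi)=0$ gives $b(\xi)\im\tau'=a(\xi)\im\sigma'$, and we choose the sign of $\gamma_0$ so that both sides are positive. Let $p'=e^{2\pi i\tau'}$ and $q'=e^{2\pi i\sigma'}$.

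By a theta function for a lattice we mean an entire function which lattice translations multiply by exponentials of affine functions. Every effective divisor invariant under the lattice is the divisor of a theta function \cite{BL}.

\begin{lemma}\label{ordinary}
Let $L_a+L_b=L$, and rescale the variables so that $\omega\gamma_0=1$. Then $Z_{ab}(f,g)$ is an ordinary elliptic hypergeometric integral
\begin{equation}\label{ord}
\int_{[0,1]^n}\vartheta(u)\vartheta'(u)\prod_{j=1}^N\Gamma(t'_je^{2\pi i\alpha_j\cdot u};p',q')\,du,
\qquad t_j'=e^{2\pi i(s_j+l_j\tau'-k_j\sigma')},
\end{equation}
continued analytically from small values of the $t'_j$. Here $\vartheta$ and $\vartheta'$ are theta functions for $\Z^n+\tau'\Z^n$ and $\Z^n+\sigma'\Z^n$, and their product is $\Z^n$-periodic.
\end{lemma}

\begin{proof}
Assume $fg\ne0$. The product $\Pi$ of gamma functions in \eqref{ord} has the divisor $\sum_{b(\eps)<l_j}H-\sum_{a(\eps)\le k_j}H$. The divisors
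$$
\Div f-\dd+\sum_{a(\eps)\le k_j}H,\qquad \Div g+\dd-\sum_{b(\eps)<l_j}H
$$
are effective and invariant under $L_a^n$ and $L_b^n$, respectively. Take theta functions $\vartheta,\vartheta'$ with these divisors. Then $fg=\vartheta\vartheta'\Pi e^W$ with $W$ entire.

Under $u_i\to u_i+\sigma'$ the function $fg$ is multiplied by a ratio $f^\delta/f$, which is $\tau'$-periodic. The corresponding multipliers of $\vartheta$, $\vartheta'$ and $\Pi$ are $\tau'$-periodic up to exponentials of affine functions. So every second derivative of $W$ is $\Z^n$-periodic, and for each $i$ it is killed by the product of the $\tau'$- and $\sigma'$-differences in $u_i$. Its Fourier series therefore reduces to a constant. Thus $W$ is quadratic, and $e^W$ can be absorbed into $\vartheta$.

Now replace every $s_j$ in $\Pi$ by $s_j+\lambda\zeta$, where $\lambda\ge0$ and $\im\zeta>0$. Let $P_j$ be the union over $\lambda$ of the displaced marked hyperplanes of weight $\alpha_j$. Suppose that the weights with $u\in P_j$ do not lie in an open half-space. Then they satisfy a nontrivial relation $\sum\mu_j\alpha_j=0$ with integers $\mu_j\ge0$, and
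$$
\sum\mu_j(\omega\eps_j-s_j)=\zeta\sum\mu_j\lambda_j
$$
for some marked pairs $(j,\eps_j)$ and some $\lambda_j\ge0$. The left side belongs to a countable set. For a generic direction $\zeta$ both sides must vanish. Then the undisplaced hyperplanes in the relation meet at $u$, contrary to tameness.

Lemma~\ref{contour} now gives one map $G$ admissible for all $\lambda\ge0$, so the integral is analytic near this ray. For large $\lambda$ the map $G_0=\im u/\im\sigma'$ is admissible too, and it gives the contour $[0,1]^n$.
\end{proof}

We turn to the rarefied functions and use the variables $z_i=e^{2\pi iu_i}$. A \emph{rarefied term} is a function $\rho(z,m)$, meromorphic in $z\in(\C^\times)^n$ and depending on $m\in\Z_r^n$, such that
\begin{gather}
\rho(z,0)=\vartheta(z)\vartheta'(z)\prod_{j=1}^N\gamma^{(r)}(t_jz^{\alpha_j},n_j),\qquad 0<|t_j|<1,\quad n_j\in\Z,\label{term1}\\
\rho(zq^\lambda,m+\lambda)=h_\lambda(zp^m)\rho(z,m),\qquad \lambda\in\Z^n .\label{term2}
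\end{gather}
Here $\vartheta$ and $\vartheta'$ are nonzero holomorphic functions whose divisors are invariant under $z_i\to p^rz_i$ and $z_i\to q^rz_i$, respectively. The functions $h_\lambda$ are invariant under $z_i\to p^rz_i$. Condition \eqref{term2} is the usual ellipticity of the ratios of terms, or the absence of gauge anomalies. Factors such as $1/\gamma^{(r)}(z^{\pm2},0)$ are included in $\vartheta\vartheta'$. The sum/integral of $\rho$ is
$$
I(\rho)=\sum_{m\in\Z_r^n}\int_{\T^n}\rho(z,m)\prod_{i=1}^n\frac{dz_i}{2\pi iz_i},
$$
where $\T$ is the unit circle.

A \emph{minimal relation} is a relation $\sum\mu_j\alpha_j=0$ with coprime integers $\mu_j\ge0$ and minimal support. There are finitely many of them. We impose the positivity condition
\begin{equation}\label{positivity}
\text{if $\mu$ is a minimal relation and }\prod_jt_j^{\mu_j}=p^kq^l\text{ with }k,l\in\Z,\text{ then }k,l>0.
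\end{equation}
For generic parameters of the rarefied beta integral and of the function $V^{(r)}$ of \cite{Spi19}, no such product lies in $p^\Z q^\Z$. Superpotential constraints $\prod t_j^{\mu_j}=pq$ are allowed as well. For example, \eqref{positivity} holds for the partition function of the spin lattice of \cite{Kels,Spi19} on a torus, with a generic rapidity.

\begin{lemma}\label{rarefied}
Put $L=\{\delta\in\Z^3:\delta_1\equiv\delta_2 \bmod r\}$ and
$$
\omega(\delta)=\delta_0+\delta_1\tau+\delta_2\sigma,\qquad a(\delta)=\delta_2,\qquad c(\delta)=-\delta_1 .
$$
For a rarefied term satisfying \eqref{positivity} there are a cocycle and tame elements $f\in A_a$, $g\in B_c$ with $I(\rho)=Z_{ac}(f,g)$.
\end{lemma}

\begin{proof}
Take $\xi=(\im(\bar\tau\sigma),-\im\sigma,\im\tau)$, so that $a$ and $c$ are positive. Set
$$
e^{2\pi is_j}=t_jp^{n_j},\quad R_\delta=1/h_{a(\delta)},\quad
\dd=\sum_{a(\eps)\le0}H-\Div\vartheta,\quad f=1,\quad g=\rho(\cdot,0).
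$$
By \eqref{term2}, $h_{\lambda+\lambda'}(z)=h_\lambda(z(pq)^{\lambda'})h_{\lambda'}(z)$. This is the first equation in \eqref{R}. The required quasiperiodicity of $f$ and $g$ also follows from \eqref{term2}. From the divisor of $\gamma^{(r)}$ we get
$$
\Div g+\dd=\Div\vartheta'+\sum_{c(\eps)<-n_j}H.
$$
This expression is $L_c^n$-invariant, and $\dd$ is $L_a^n$-invariant. Hence the additive cocycle $\Div R_\delta-\delta^*\dd+\dd$ vanishes on $(L_a+L_c)^n$. Its value at any $\delta$ is therefore a divisor on $E_a^n$ invariant under $L_c^n$. The image of $L_c^n$ is Zariski dense in $E_a^n$, so this divisor is zero. This proves \eqref{R}. Also $f\in A_a(\bk)$ and $g\in B_c(\bl)$ with $k_j=0$ and $l_j=-n_j$.

If $f$ were not tame, a minimal relation would give $\sum\mu_js_j=\omega(\sum\mu_j\eps_j)$ with all $a(\eps_j)\le0$. This violates \eqref{positivity} with $l\le0$. In the same way $g$ is tame, since otherwise \eqref{positivity} fails with $k\le0$.

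Finally, $m=a(\delta)$ identifies $L^n/(L_a+L_c)^n$ with $\Z_r^n$, and $f^\delta g=\rho(zq^m,m)$. On a marked hyperplane one has $|t_j(zq^m)^{\alpha_j}|\ge1$. Thus $G_\delta=\im(u+m\sigma)/\im\sigma$ is admissible, and it gives the contour $zq^m\in\T^n$.
\end{proof}

\section{The factorization theorem}

Fix a positive form $b$ and put $E=E_b$. For $k\ge0$ let $\cL_k$ and $\cL'_k$ be the line bundles on $E^n$ defining $A_b(k,\ldots,k)$ and $B_b(-k,\ldots,-k)$. Their product is the bundle of functions with poles bounded by $\sum_{|b(\eps)|\le k}H$. In particular it has the section $1$.

\begin{theorem}\label{main}
For every elliptic hypergeometric cocycle and every positive form $b$ there is a finite sum $K=\sum_ie_i\otimes e_i'\in B_b\otimes A_b$ such that
\begin{equation}\label{factor}
Z_{ac}(f,g)=\sum_iZ_{ab}(f,e_i)\,Z_{bc}(e_i',g)
\end{equation}
for all positive forms $a,c$ and all tame $f\in A_a$, $g\in B_c$.

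Moreover, let $\mathbb F\subset\C$ be a field of definition of the curve $E$, its differential $du$, and the bundles $\cL_k,\cL_k'$ with their inclusions, products and $L^n$-action. Then $(2\pi i)^nK$ can be chosen defined over $\mathbb F$.
\end{theorem}

The second statement means that $K$ is obtained by rational operations with theta functions of the single curve $E$. No values of integrals are hidden in it.

\begin{proof}
We construct $K$ from the diagonal of $E^n\times E^n$, represent $f$ and $g$ by closed forms, and apply Stokes' theorem. Every sign written as $\pm$ depends only on $n$ and on the degrees of the forms.

\emph{The kernel.} One passes from $\cL_k$ to $\cL_{k+1}$, and from $\cL'_k$ to $\cL'_{k+1}$, by adding the pullback of a point under each of the maps $\alpha_j:E^n\to E$. The sum of these pullbacks is ample because the weights span $\R^n$. So $\mathcal F_k=\cL'_k\boxtimes\cL_k$ is ample on the abelian variety $E^{2n}$ for large $k$, and its higher cohomology vanishes \cite{BL}.

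Let $\cC^i$ be the direct limit over $k$ of the spaces of $(0,i)$-currents on $E^{2n}$ with values in $\mathcal F_k$. By Dolbeault's theorem the sequence
\begin{equation}\label{exact}
0\to B_b\otimes A_b\to\cC^0\xrightarrow{\bar\partial}\cC^1\xrightarrow{\bar\partial}\cdots
\end{equation}
is exact. The group $\Z^n=L^n/L_b^n$ acts on it diagonally, extending $e\otimes e'\mapsto e^\delta\otimes e'^{\,\delta}$.

The section $1$ of $\mathcal F_k$ on the diagonal $\Delta\subset E^{2n}$ defines a $\bar\partial$-closed invariant current $[\Delta]\in\cC^n$. For a smooth $(0,n)$-form $\Theta$ with values in $\mathcal F_k^{-1}$ it is given by
$$
\int_{E^{2n}}du\wedge du'\wedge[\Delta]\wedge\Theta=\int_\Delta du\wedge\Theta .
$$

Let $\Z^n$ act also on $\R^n$, with coordinate $\lambda$, by the translations $\lambda\mapsto\lambda+b(\delta)$. Let $\cD^{i,m}$ be the space of invariant $m$-forms on $\R^n$ with values in $\cC^i$ which, over each bounded set, are finite sums of smooth forms times elements of $\cC^i$. Its total differential is $d=\bar\partial+d_\lambda$. For a compactly supported form $v$ let $\Sigma v$ be the sum of its images under $\Z^n$. Fix a smooth compactly supported function $\beta(\lambda)$ with $\Sigma\beta=1$.

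Let $v\in\cD^{i,m}$ be $\bar\partial$-closed. Write $\beta v=\sum_\mu\kappa_\mu v_\mu$ with linearly independent compactly supported forms $\kappa_\mu$ and $v_\mu\in\cC^i$. Then $\bar\partial v_\mu=0$. If $i>0$, then $v_\mu=\bar\partial w_\mu$ by \eqref{exact}, and so
$$
v=\Sigma(\beta v)=\pm\bar\partial\,\Sigma\Big(\sum_\mu\kappa_\mu w_\mu\Big).
$$
Applying this $n$ times, we find that $[\Delta]\in\cD^{n,0}$ is $d$-cohomologous to a $\bar\partial$-closed element $v\in\cD^{0,n}$. For this element $v_\mu\in B_b\otimes A_b$.

Choose an $n$-form $\chi_1$ of integral $1$ with compact support in $(0,1)^n$. Each $\kappa_\mu-(\int\kappa_\mu)\chi_1$ is the differential of a compactly supported form. Hence, with $K=\sum_\mu(\int\kappa_\mu)v_\mu$,
\begin{equation}\label{descent}
[\Delta]=\Sigma(\chi_1K)+dw
\end{equation}
for some $w\in\cD$ of total degree $n-1$. Nothing so far depends on $a,c,f,g$.

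\emph{The closed forms.} On $L_\R^n$ put $u=\omega(x)$ and consider differential forms modulo $du_1,\ldots,du_n$. On such forms $d$ commutes with multiplication by meromorphic functions of $u$. In the coordinates $u$ and $\lambda=b(x)$ it equals $\bar\partial+d_\lambda$. The orientation defined by these coordinates is the same for all positive forms $b$.

Choose $\tilde s_j\in L_\R$ with $\omega(\tilde s_j)=s_j$. If $\omega(x)\in H_{j,\eps}$, define the \emph{height} $\nu\in\R$ of the pair $(j,\eps)$ at $x$ by
$$
\alpha_j\cdot x+\tilde s_j=\eps+\nu\xi .
$$
It does not change under $(x,\eps)\mapsto(x+\delta,\eps+\alpha_j\cdot\delta)$. For the form $b$, and likewise for $a$ and $c$, we have
\begin{equation}\label{height}
\alpha_j\cdot b(x)=b(\eps)+\nu\,b(\xi)-b(\tilde s_j).
\end{equation}

Let $f\in A_a(\bk)$ and $g\in B_c(\bl)$ be tame, and let $M$ be a large number. On $L_\R^n/L_a^n$ let $P_j$ be the set of points $x$ for which $\omega(x)$ lies on some $H_{j,\eps}$ with $a(\eps)\le k_j$ and $\nu\le M$. By \eqref{height}, $\alpha_j\cdot a(x)$ is bounded above on $P_j$. A lower bound for it confines $a(\eps)$ and $\nu$ to compact ranges, and so cuts out a closed set. Thus Lemma~\ref{contour} applies with $G_0=a(x)$. In the same way it applies on $L_\R^n/L_c^n$ with $G_0=-c(x)$. After changing the sign of the second map, we get maps $\Phi$ and $\Psi$ such that $\Phi-a$ and $\Psi-c$ are bounded and, over $H_{j,\eps}$,
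\begin{equation}\label{PhiPsi}
\begin{aligned}
\alpha_j\cdot\Phi&\le-1&&\text{if }a(\eps)\le k_j\text{ and }\nu\le M,\\
\alpha_j\cdot\Psi&\ge1&&\text{if }c(\eps)\ge l_j\text{ and }\nu\ge-M .
\end{aligned}
\end{equation}

Take $\chi$ as in \eqref{Z} with $\varkappa=1$, and put
$$
\varphi=\sum_{\delta\in L^n/L_a^n}f^\delta(u)\,\Phi(x+\delta)^*\chi,\qquad
\psi=\sum_{\delta\in L^n/L_c^n}g^\delta(u)\,\Psi(x+\delta)^*\chi .
$$
These sums are locally finite. They are closed $n$-forms on $L_\R^n$, and translation by $\delta\in L^n$ multiplies them by $R_\delta$ and $1/R_\delta$, respectively.

By \eqref{PhiPsi}, a term of $\varphi$ vanishes near $x$ unless every pair through $\omega(x)$ with $a(\eps+\alpha_j\cdot\delta)\le k_j$ has $\nu>M$. A term of $\psi$ vanishes near $x$ unless every pair through $\omega(x)$ with $\nu\ge-M$ has $c(\eps+\alpha_j\cdot\delta)<l_j$. Hence near $x$ the forms $\varphi$ and $\psi$ are smooth forms multiplied by meromorphic functions of $u$ with the respective divisors
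\begin{equation}\label{small}
\dd-\sum_{\nu>M}H,\qquad-\dd+\sum_{\nu\ge-M}H .
\end{equation}
Here only the components through $\omega(x)$ are kept.

Let $e\in B_b$ and $e'\in A_b$, and let $\lambda$ range over a bounded set. We claim that for large $M$
\begin{equation}\label{slice}
\int_{b(x)=\lambda}e\,du\wedge\varphi=Z_{ab}(f,e),\qquad
\int_{b(x)=\lambda}e'\,du\wedge\psi=(-1)^nZ_{bc}(e',g),
\end{equation}
where the slice is taken modulo $L_b^n$ and identified with $E^n$.

To prove the first formula, group the terms of $\varphi$ into $L_b^n$-orbits. This unfolds the integral into the sum \eqref{Z}, with $G_\delta$ equal to the restriction of $\Phi(x+\delta)$ to the slice. On a marked hyperplane $b(\eps)$ is bounded below. By \eqref{height} its height on the slice is then at most $M$, so $G_\delta$ is admissible by \eqref{PhiPsi}. Only finitely many orbits contribute, because the slice is compact. This also proves that \eqref{Z} is a finite sum for $a=b$. The second formula is proved in the same way. There the admissible maps are the restrictions of $-\Psi(x+\delta)\,b(\xi)/c(\xi)$, which gives the sign.

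Next we show that for large $M$
\begin{equation}\label{total}
\int_{L_\R^n/L^n}du\wedge\varphi\wedge\psi=\pm Z_{ac}(f,g).
\end{equation}
The integrand is smooth by \eqref{small}. Unfolding $\psi$ turns the left side into the integral of $g\,du\wedge\varphi\wedge\Psi^*\chi$ over $L_\R^n/L_c^n$. By \eqref{small}, the form $g\varphi$ can be singular only at points over some $H_{j,\eps}$ with $c(\eps)\ge l_j$ and $\nu>M$. At such points $\alpha_j\cdot\Psi\ge1$ by \eqref{PhiPsi}, and $\alpha_j\cdot c(x)\ge1$ by \eqref{height}. So the integrand stays smooth and compactly supported along the linear homotopy from $\Psi$ to $c(x)$. By Stokes' theorem we may replace $\Psi$ by $c(x)$. Then \eqref{total} follows from the first formula in \eqref{slice}, with $c$ and $g$ in place of $b$ and $e$.

\emph{The pairing.} Let $U$ be a bounded neighbourhood of $[0,1]^n$. Over $U$, equation \eqref{descent} and the invariance of $w$ amount to finitely many relations between finitely many currents. They therefore hold with values in $\mathcal F_k$ for some $k$.

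Take $M$ so large that, for $b(x)\in U$, the inequality $\nu>M$ implies $b(\eps)<-k$, and $b(\eps)\le k$ implies $\nu\ge-M$. By \eqref{small}, the forms $\varphi$ and $\psi$ are then smooth on $E^n\times U$, with values in $(\cL'_k)^{-1}$ and $\cL_k^{-1}$. Thus
$$
\Theta=\varphi(u,\lambda)\wedge\psi(u',\lambda)
$$
is a smooth closed form on $E^{2n}\times U$ with values in $\mathcal F_k^{-1}$. For each term $v$ of \eqref{descent}, and for $v=w$, define a form on $U$ by
$$
\{v\}=\int_{E^{2n}}du\wedge du'\wedge v\wedge\Theta .
$$
We have $\{dw\}=\pm d\{w\}$. The form $\{w\}$ is $\Z^n$-periodic, since the multipliers of $w$ and $\Theta$ are inverse to each other. So the integral of $\{dw\}$ over the unit cube vanishes, and
$$
\int_{[0,1]^n}\{[\Delta]\}=\int_{[0,1]^n}\{\chi_1K\}.
$$
The left side is $\pm Z_{ac}(f,g)$ by \eqref{total}. On the right $\chi_1$ has top degree in $\lambda$, so $\varphi$ and $\psi$ are restricted to the slices $b(x)=\lambda$. By \eqref{slice} the right side is $\pm\sum_iZ_{ab}(f,e_i)Z_{bc}(e_i',g)$. Changing the sign of $K$ if necessary, we obtain \eqref{factor}.

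\emph{Rationality.} Let $\mathcal F=\varinjlim\mathcal F_k$. Its cohomology with supports in $\Delta$ vanishes in degrees below $n$, and its ordinary cohomology vanishes in positive degrees. So forgetting supports in $\Z^n$-equivariant cohomology gives a map
$$
H^n_\Delta(E^{2n},\mathcal F)^{\Z^n}\longrightarrow H^n(\Z^n,B_b\otimes A_b)=(B_b\otimes A_b)_{\Z^n},
$$
where the last space consists of the coinvariants. Equation \eqref{descent} computes this map by means of currents, and says that it sends $[\Delta]$ to the class of $\pm K$. The same map exists in algebraic geometry over $\mathbb F$ and commutes with extension of scalars. The class $\pm(2\pi i)^n[\Delta]$ is the class of $1/\prod_i(u_i-u_i')$, which is defined over $\mathbb F$. Hence the class of $(2\pi i)^nK$ has a representative over $\mathbb F$. By \eqref{invariance}, the right side of \eqref{factor} depends only on this class.
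\end{proof}

\section{Connection to lens spaces and the modular group}

The freedom in the choice of $b$ gives the reduction of the rarefied functions and the modular transformation law.

\begin{corollary}\label{reduction}
\textup{(i)} For any positive $a,c$ and tame $f,g$, the sum/integral $Z_{ac}(f,g)$ is a finite sum of products of two ordinary integrals \eqref{ord}.

\textup{(ii)} For a rarefied term satisfying \eqref{positivity}, $I(\rho)$ has such an expansion in which the two factors have the bases $(p^r,pq)$ and $(pq,q^r)$.

\textup{(iii)} If moreover $r=1$ and $\im(\tau/\sigma)>0$, there is also an expansion in which the two factors have the modular parameters $(-1/\tau,-\sigma/\tau)$ and $(\tau/\sigma,-1/\sigma)$.

In each case the expansion is \eqref{factor}, with the algebraic kernel $K$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{ordinary}, it suffices to find $b$ with $L_a+L_b=L=L_b+L_c$. For (i), take a primitive vector $\gamma\in L_a\cap L_c$ and a form $b$ with $b(\gamma)=1$. Add a multiple of $a$ to make $b$ positive. For (ii), take $b=(a+c)/r$ in the notation of Lemma~\ref{rarefied}. Then
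$$
\omega(L_a)=\Z+r\tau\Z,\qquad\omega(L_b)=\Z+(\tau+\sigma)\Z,\qquad\omega(L_c)=\Z+r\sigma\Z .
$$
For (iii), take $b(\delta)=-\delta_0$. This form is positive because $b(\xi)=\im(\tau\bar\sigma)$. The bases are read off from the definition of $\tau'$ and $\sigma'$.
\end{proof}

Call the cocycle \emph{non-resonant} if the set of all pairs $(j,\eps)$ is pointed. This holds if $\sum\mu_js_j\notin\omega(L)$ for every minimal relation $\mu$. In this case all elements of $A_a$ and $B_b$ are tame, and $Z_{ab}$ is a bilinear form on $A_a\times B_b$.

\begin{theorem}\label{cocycle}
For a non-resonant cocycle there are a finite-dimensional space $\mathcal V$ and, for every positive form $a$, surjections $A_a\to\mathcal V$ and $B_a\to\mathcal V^*$ such that $Z_{ab}(f,g)$ is the natural pairing of the images of $f$ and $g$.

For each $a$ choose elements of $A_a$ and $B_a$ whose images are bases of $\mathcal V$ and $\mathcal V^*$. Then the corresponding matrices $Z_{ab}$ are invertible, and
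\begin{equation}\label{matrix}
Z_{ac}=Z_{ab}\,Z_{bb}^{-1}\,Z_{bc}
\end{equation}
for all positive $a,b,c$. The entries of $Z_{bb}$ are finite sums of local residues of elliptic functions on $E_b^n$.
\end{theorem}

\begin{proof}
The forms $Z_{ab}$ together give a bilinear form on $(\bigoplus_aA_a)\times(\bigoplus_bB_b)$. Let $\mathcal V$ and $\mathcal V'$ be the quotients of the two factors by its left and right kernels. Fix $b$. By \eqref{factor}, every $f\in A_a$ equals $\sum_iZ_{ab}(f,e_i)e_i'$ in $\mathcal V$. Likewise every $g\in B_c$ equals $\sum_iZ_{bc}(e_i',g)e_i$ in $\mathcal V'$. So both spaces are finite-dimensional, $\mathcal V'=\mathcal V^*$, and $A_b$ and $B_b$ map onto them. In fixed dual bases we can write $Z_{ab}=F_aF'_b$ with invertible matrices $F_a$ and $F'_b$. This gives \eqref{matrix}.

Consider a term of \eqref{Z} with $a=b$. Then $f^\delta g$ is an elliptic function, and the marked hyperplanes form finitely many hypersurfaces in $E_b^n$. Call a point a vertex if the weights of the marked hyperplanes through it span $\R^n$. There are finitely many vertices.

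Choose $\zeta\in\R^n$ outside all proper subspaces spanned by weights. At a point which is not a vertex there is a vector $y$ with $\alpha_j\cdot y\le-1$ for the marked hyperplanes through it, and with $\zeta\cdot y$ as large as we wish. A partition of unity therefore gives an admissible map $G$ which avoids the support of $\chi$ outside small balls around the vertices. So the contour is a union of cycles lying in these balls.

Shrinking such a cycle towards the vertex does not change the integral. Hence only the homogeneous part of degree $-n$ in the expansion of $f^\delta g$ at the vertex contributes. The integral is thus a local residue, determined by finitely many Taylor coefficients of theta functions.
\end{proof}

The matrix $Z_{bb}$ plays the role of the index on $S^2\times T^2$ in \cite{Gadde}. By \eqref{matrix}, the normalized matrices $Y_{ab}=Z_{ab}Z_{bb}^{-1}$ satisfy $Y_{ab}Y_{bc}=Y_{ac}$.

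To write this as a group cocycle, assume that no nonzero integral form vanishes on $\xi$. Each basis $\boldsymbol\gamma$ of $L$ then determines a positive form $a(\boldsymbol\gamma)$, equal to the last coordinate up to sign. For $\mathsf g\in SL(3,\Z)$ put $Y_{\mathsf g}(\boldsymbol\gamma)=Y_{a(\boldsymbol\gamma),\,a(\boldsymbol\gamma\mathsf g)}$. Then
$$
Y_{\mathsf g\mathsf h}(\boldsymbol\gamma)=Y_{\mathsf g}(\boldsymbol\gamma)\,Y_{\mathsf h}(\boldsymbol\gamma\mathsf g),
$$
which is the relation \cite[(3.11)]{Gadde}.

\section{The rarefied elliptic beta integral}

For the univariate functions of \cite{Spi18,Spi19} the expansion of Corollary~\ref{reduction}(ii) can be written in closed form. For brevity we set the discrete parameters to zero. Put
$$
P=p^r,\qquad Q=q^r,\qquad h=pq,\qquad\theta(x)=\theta(x;h),\qquad\cE(x)=x\theta'(x)/\theta(x),
$$
and let $\langle F\rangle=\int_\T F(x)\,dx/(2\pi ix)$. Note that $\cE(hx)=\cE(x)-1$ and $\cE(1/x)=1-\cE(x)$.

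Let $\ell\ge1$, and let $t_1,\ldots,t_{2\ell+4}$ be generic subject to $|t_j|<1$ and $\prod_jt_j=h^\ell$. With the normalization of \cite{Spi18},
$$
\Gamma^{(r)}(z,m)=(-z)^{\frac{m(m-1)}2}p^{\frac{m(m-1)(m-2)}6}q^{-\frac{m(m^2-1)}6}\gamma^{(r)}(z,m),
$$
we consider the rarefied and the ordinary integrands
$$
\rho(z,m)=\frac{\prod_j\Gamma^{(r)}(t_jz^{\pm1},\pm m)}{\Gamma^{(r)}(z^{\pm2},\pm2m)},\qquad
D_P(x)=\frac{\prod_j\Gamma(t_jx^{\pm1};P,h)}{\Gamma(x^{\pm2};P,h)} .
$$
In $\rho$ the two signs in each factor are correlated. The case $\ell=1$ is the beta integral, and $\ell=2$ is the function $V^{(r)}$.

Choose disjoint sets $J,J'$ of $\ell+1$ indices each. For $i\in J$ put
\begin{equation}\label{X}
X_i=\frac{\prod_{j\notin J}\theta(t_it_j)}{t_i\prod_{j\in J\setminus i}\theta(t_j/t_i)}\,
\Big\langle D_P(x)\prod_{j\in J\setminus i}\theta(t_jx^{\pm1})\Big\rangle .
\end{equation}
The bracket is $\langle D_P\rangle$ with $t_j$ replaced by $Pt_j$ for $j\in J\setminus i$. It is an ordinary balanced integral with the bases $(P,h)$. Define $X'_i$ for $i\in J'$ by the same formula, with $Q$ and $J'$ in place of $P$ and $J$.

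\begin{theorem}\label{explicit}
One has $\sum_{i\in J}X_i=\sum_{j\in J'}X'_j=0$ and
\begin{equation}\label{bilinear}
\sum_{m\in\Z_r}\int_\T\rho(z,m)\frac{dz}{2\pi iz}=-\frac12\sum_{i\in J}\sum_{j\in J'}\cE(t_it_j)\,X_iX'_j .
\end{equation}
\end{theorem}

\begin{proof}
The function $w(x)=\prod_j\theta(t_jx)/(x\theta(x^2))$ satisfies $w(hx)=(hx^2)^{-\ell}w(x)$. Put
$$
F_P(x)=D_P(x)w(x)=x^{-1}\theta(x^{-2};P)\prod_j\Gamma(Pt_jx;P,h)\Gamma(t_j/x;P,h).
$$
This function is holomorphic near the annulus $1\le|x|\le|P|^{-1}$, and $F_P(1/(Px))=-F_P(x)$. Hence $\langle F_P\rangle=0$. The same holds for $F_Q$.

Let $x=zp^m$ and $y=zq^{-m}$, so that $x=h^my$. The monomial prefactors in $\rho$ multiply to $(h^{m^2}y^{2m})^{-\ell}=w(x)/w(y)$. By \eqref{rare}, the remaining factors give $D_P(x)D_Q(y)w(y)w(1/y)$. Therefore
$$
\rho(z,m)=F_P(zp^m)F_Q(q^m/z).
$$
Together with the reflection property of $F_P$ and $F_Q$, this gives $\rho(z,m+r)=\rho(1/z,-m)=\rho(z,m)$.

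For non-integer $s$ in a small neighbourhood of $[0,r]$ consider
$$
\mathcal J(s)=\int_{|x|=|p|^{-s}}\int_{|y|=|q|^{-s}}F_P(x)F_Q(y)\,\cE(xy)\,\frac{dy}{2\pi iy}\frac{dx}{2\pi ix}.
$$
It is constant between integers. When $s$ increases through an integer $m$, the pole $xy=h^{-m}$ increases it by $\langle\rho(\cdot,-m)\rangle$. The substitution $(x,y)\to(1/(Px),1/(Qy))$ changes $\cE(xy)$ into $r+1-\cE(xy)$, so $\mathcal J(r-s)=-\mathcal J(s)$. Hence the left side of \eqref{bilinear} equals
$$
I(\rho)=\mathcal J(r-0)-\mathcal J(-0)=-\mathcal J(+0)-\mathcal J(-0).
$$

We now symmetrize the integrand. Put
$$
\mathcal K(x,y)=\sum_{\epsilon,\epsilon'=\pm1}w(x^\epsilon)w(y^{\epsilon'})\cE(x^\epsilon y^{\epsilon'}),
\qquad k(x)=\langle D_Q(y)\mathcal K(x,y)\rangle_y .
$$
On $xy\in h^\Z$ one has $w(x)w(y)=w(1/x)w(1/y)$. So the poles of the functions $\cE$ cancel in $\mathcal K$, and $I(\rho)=-\frac12\langle D_Pk\rangle$.

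Let $\mathcal T$ be the space of holomorphic functions on $\C^\times$ with $\phi(1/x)=\phi(x)$ and $\phi(hx)=(hx^2)^{-\ell}\phi(x)$. It has dimension $\ell+1$, and its elements obey the interpolation formula
\begin{equation}\label{interp}
\phi(x)=\sum_{i\in J}\phi(t_i)\prod_{j\in J\setminus i}\frac{\theta(t_jx^{\pm1})}{\theta(t_jt_i^{\pm1})}.
\end{equation}
A meromorphic function with these two symmetries has even order at the points $x^2\in h^\Z$, so it cannot have simple poles there. Thus $w(x)+w(1/x)\in\mathcal T$. Since $w(1/t_i)=0$, formula \eqref{interp} gives $\sum_iX_i=2\langle F_P\rangle=0$. In the same way $\sum_jX'_j=0$.

The function $k$ also lies in $\mathcal T$, because the constant in $\cE(hx)=\cE(x)-1$ contributes only a multiple of $\langle F_Q\rangle=0$. Its values are $k(t_i)=2w(t_i)\langle F_Q(y)\cE(t_iy)\rangle$. By \eqref{interp},
$$
I(\rho)=-\langle F_Qv\rangle,\qquad v(y)=\sum_{i\in J}X_i\,\cE(t_iy).
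$$
The function $v$ is elliptic since $\sum_iX_i=0$, and its poles are zeros of $w$. Hence $w(y)v(y)+w(1/y)v(1/y)\in\mathcal T$. Interpolating this function at the points $t_j$, $j\in J'$, gives $\langle F_Qv\rangle=\frac12\sum_{j\in J'}X'_jv(t_j)$. This proves \eqref{bilinear}.
\end{proof}

For $\ell=2$, formula \eqref{bilinear} expresses $V^{(r)}$ through two ordinary $V$-functions with the bases $(p^r,pq)$ and two with the bases $(q^r,pq)$. The number of terms and the coefficients do not depend on $r$.

For $\ell=1$ take $J=\{1,2\}$ and $J'=\{3,4\}$. The right side of \eqref{bilinear} is then $-\frac12X_1X'_3$ times
$$
\cE(t_1t_3)-\cE(t_1t_4)-\cE(t_2t_3)+\cE(t_2t_4)
=-\frac{(h;h)_\infty^2\,t_1t_3\,\theta(t_2/t_1)\theta(t_4/t_3)\theta(t_1t_2t_3t_4)}
{\theta(t_1t_3)\theta(t_1t_4)\theta(t_2t_3)\theta(t_2t_4)} .
$$
This identity holds because both sides are elliptic in $t_1$, have the same residues, and vanish at $t_1=t_2$. So the rarefied beta integral is a product of two ordinary ones. The evaluation of \cite{Spi01} gives
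$$
X_1=\frac{2\prod_{i<j}\Gamma(t_it_j;P,h)}{(P;P)_\infty(h;h)_\infty}\cdot
\frac{\theta(t_1t_2)\prod_{j=3}^6\theta(t_1t_j)\theta(t_2t_j)}{t_1\theta(t_2/t_1)},
$$
and similarly for $X_3'$. Using $\theta(t_1t_2t_3t_4)=\theta(t_5t_6)$, we recover Kels' formula \cite{Kels} with zero discrete parameters:
$$
I(\rho)=\frac{2}{(p^r;p^r)_\infty(q^r;q^r)_\infty}\prod_{1\le i<j\le6}\gamma^{(r)}(t_it_j,0).
$$

The same pairs $(p^r,pq)$ and $(q^r,pq)$ parametrize the two commuting Sklyanin algebras found for lens spaces in \cite{MOY}. It would be interesting to compute the kernel $K$ for the R-operator of \cite{Spi19} and for the integrals on root systems as explicitly as in \eqref{bilinear}.

\end{document}
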